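\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\divf}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\outdeg}{outdeg}
\newcommand{\Gmin}{\Gamma_{\min}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\mr}{\mathrm{mr}}
\newcommand{\er}{\mathrm{er}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
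\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\title{Geometric Rank, Tropical Determinants and Lifts of Linear Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Luo defined the geometric rank of a divisor on a metric graph by means of continuous maps with tropically convex image. He conjectured that the image of a rank-$r$ map always comes from a linear series of rank $r$ on an algebraic curve. We prove the converse of this conjecture and show that the conjecture itself fails by the largest possible order of magnitude. There are graphs of arbitrarily large genus $g$ carrying a divisor of geometric rank at least $cg$ none of whose lifts has rank two, for curves of any genus and in any characteristic. Moreover, the conjecture fails on every metric graph in every rank at least two. For incidence graphs of a class of point-line geometries, we compute the Baker--Norine rank and the geometric rank exactly. The main tool is a construction of rank-$r$ maps as tropical determinants.
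\end{abstract}

\maketitle

\section{Introduction}

How much does a tropically convex family of divisors on a metric graph know about linear series on algebraic curves? Three lines of work lead to this question.

\begin{enumerate}
\item \emph{The combinatorial rank and the lifting problem.}
The Baker--Norine rank $r_c(D)$ of a divisor $D$ on a graph \cite{BN07} bounds the rank of every algebraic divisor specializing to $D$ \cite{Baker08}. We call the largest rank of such an algebraic divisor the \emph{lifting rank} $r_l(D)$. It can be smaller than $r_c(D)$; see \cite{ABBR15,CLM15}. Cartwright \cite{Cartwright15} attached divisors of rank $2$ to matroids of rank $3$ and related their lifts to realizations of the matroid. Len \cite{Len17} did the same for Caporaso's algebraic rank.

\item \emph{The geometric rank.}
To repair the discrepancy, Luo \cite{Luo18} asked that the divisor through $r$ prescribed points can be chosen continuously, and that the chosen divisors form a tropically convex set. Such a choice is a \emph{rank-$r$ map}, and the largest possible $r$ is the \emph{geometric rank} $r_g(D)$. He showed that rank-one maps correspond to harmonic morphisms from modifications of the graph to trees. These lift to pencils \cite{ABBR15}. His paper ends with the conjecture that, for all $r$, the image of a rank-$r$ map is the specialization of a linear series of rank $r$.

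\item \emph{Tropical linear series.}
A related notion, defined through tropical independence, was introduced in \cite{FJP20} and developed in \cite{CDI25}. The latter paper attaches local matroids to tropical linear series and shows that every loopless matroid occurs, already on an interval. Hence some tropical linear series are not realizable.
\end{enumerate}

The examples of \cite{Cartwright15,CDI25} suggest that Luo's conjecture should not hold literally. One could still hope that it holds approximately, so that a large geometric rank forces a large lifting rank. Our main result is that it does not even force a net.

\medskip
\noindent(\textbf{A Restatement of Theorem~\ref{T:main}})
\emph{There is a constant $c>0$ with the following property. For infinitely many $g$, there is a metric graph of genus $g$ with integer edge lengths and a divisor $D$ supported on its vertices such that}
\[ r_g(D)\ge cg\qquad\text{and}\qquad r_l(D)\le 1 .\]

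The statement concerns the complete linear system $|D|$. The lifts may live on curves of any genus, in any characteristic. The order of growth is optimal, since $r_l(D)\le1$ implies $r_g(D)\le g+1$ (Remark~\ref{R:optimal}). We also prove the following.

\begin{enumerate}
\item The converse of the conjecture is true: the specialization of a linear series of rank $r$ is the image of a rank-$r$ map (Theorem~\ref{T:special}). Thus $r_l\le r_g\le r_c$.
\item On every metric graph and for every $r\ge2$, there is a rank-$r$ map whose image does not contain the specialization of any linear series of rank two (Theorem~\ref{T:every}).
\item On the incidence graph of a suitable point-line geometry, the divisor of lines has $r_c+1$ equal to the generating rank and $r_g+1$ equal to the largest rank of a compatible matroid. Moreover, $r_l+1$ is at most the largest rank of a representable compatible matroid (Theorem~\ref{T:three}). This gives divisors with $r_c=r_g=r$ and $r_l\le1$ for every $r\ge2$. It also supplies an encoding of matroids of higher rank by divisors, a point raised in the introduction of \cite{Cartwright15}.
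\end{enumerate}

Section~\ref{S:prelim} fixes notation. In Section~\ref{S:det} we build rank-$r$ maps from valuated matroids. Section~\ref{S:obstruction} extracts an obstruction to lifting from the minimizers of rational functions. Section~\ref{S:main} combines these two tools with expander graphs to prove the main theorem, and Section~\ref{S:three} treats incidence graphs.

\section{Preliminaries on Linear Systems and Specialization}\label{S:prelim}

\subsection{Rank-$r$ Maps}
Let $\Gamma$ be a compact connected metric graph, not a point. Its genus $g$ is its first Betti number. A rational function $f$ on $\Gamma$ is continuous and piecewise affine with integer slopes. The value of $\divf(f)$ at a point is minus the sum of the outgoing slopes of $f$ there. For an effective divisor $D$ and a subset $T\subseteq|D|$, put
\[ R(D)=\{f\mid D+\divf(f)\ge0\},\qquad R_T=\{f\mid D+\divf(f)\in T\}. \]
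The set $T$ is \emph{tropically convex} if $R_T$ is closed under pointwise minimum. In that case $T$ is connected. For every effective $E$, the subset $\{D'\in T\mid D'\ge E\}$ is then tropically convex too, since $R(D-E)$ is closed under minimum.

We give $\Div_+^d(\Gamma)=\Gamma^d/S_d$ the quotient topology. The map $f\mapsto D+\divf(f)$ on $R(D)$ is continuous for the uniform norm \cite[Appendix~B]{Luo18}. A loopless model of $\Gamma$ divides $\Div_+^d(\Gamma)$ into finitely many \emph{open cells} of dimension at most $d$. A cell records the multiplicities at the vertices and the ordered list of multiplicities inside each edge. Its coordinates are the positions of the support points inside the edges.

\begin{definition}[\cite{Luo18}]
A \emph{rank-$r$ map} to $|D|$ is a continuous map $\pi:\Div_+^r(\Gamma)\to|D|$ with tropically convex image such that $E\le\pi(E)$ for all $E$. The \emph{geometric rank} $r_g(D)$ is the largest $r$ for which such a map exists.
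\end{definition}

Clearly $r_g(D)\le r_c(D)$. Let $\Gmin(f)$ be the set where $f$ is minimal. If $f\in R(D)$ and $x\in\Gmin(f)$, then $f$ has slope at least $1$ in each direction leaving $\Gmin(f)$ at $x$. Therefore
\begin{equation}\label{E:min}
0\le (D+\divf(f))(x)\le D(x)-\outdeg_{\Gmin(f)}(x).
\end{equation}

\subsection{The Lifting Rank}
Let $K$ be an algebraically closed field, complete for a surjective valuation $\val:K^*\to\R$, with residue field $k$. Let $X$ be a smooth connected projective curve over $K$ having $\Gamma$ as a skeleton, and let $\tau:X^{\mathrm{an}}\to\Gamma$ be the retraction. The genus of $X$ may exceed $g$. For $s\in K(X)^*$, write $\trop(s)$ for the restriction of $-\log|s|$ to $\Gamma$. We use three standard facts \cite{BPR13,AB15}.
\begin{enumerate}
\item[(S1)] The function $\trop(s)$ is rational, and $\tau_*\divf(s)=\divf(\trop(s))$.
\item[(S2)] Infinitely many open discs are attached to each $x\in\Gamma$. If $s$ has no pole in one of them, then $\val s(z)\ge\trop(s)(x)$ for all $K$-points $z$ of that disc. Equality holds if $s$ has no zero in the disc either.
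\item[(S3)] If $V\subset K(X)$ has dimension $r+1$, then the functions $\trop(s)$ with $0\ne s\in V$ have exactly $r+1$ slopes along each tangent direction of $\Gamma$.
\end{enumerate}

\begin{definition}
For $T\subseteq|D|$, the \emph{lifting rank} $r_l(T)$ is the largest rank of a linear series $\mathfrak d$ with $\tau_*(\mathfrak d)\subseteq T$, over all choices of $K$ and $X$. We write $r_l(D)=r_l(|D|)$.
\end{definition}

Ranks are preserved by extension of scalars. So $r_l(D)$ also bounds the ranks of lifts of $D$ over smaller valued fields, such as discretely valued ones.

\section{Tropical Determinants and Rank-$r$ Maps}\label{S:det}

\subsection{Valuated Matroids}
We agree that an infinite minimum is attained twice. Let $p$ be a function from the $(r+1)$-subsets of a finite set $N$ to $\R\cup\{\infty\}$, and suppose that the sets where $p$ is finite are the bases of a matroid. Then $p$ is a \emph{valuated matroid} if and only if
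\begin{equation}\label{E:three}
\min\{p(Sab)+p(Scd),\ p(Sac)+p(Sbd),\ p(Sad)+p(Sbc)\}
\end{equation}
is attained twice for all $(r-1)$-sets $S$ and all distinct $a,b,c,d\notin S$; see \cite{DW92,BB19}. We also view $p$ as a symmetric function on $N^{r+1}$ which is infinite on tuples with a repetition.

The \emph{tropical linear space} $L(p)$ consists of those $w:N\to\R\cup\{\infty\}$, not identically infinite, for which
\begin{equation}\label{E:circuit}
\min_{b\in C}\big(w(b)+p(C\setminus b)\big)\ \text{is attained twice for every $(r+2)$-set }C.
\end{equation}
We recall the following from \cite{MT01} and \cite[Chapter~4]{MS15}.
\begin{enumerate}
\item $L(p)$ is a finite union of polyhedra of dimension at most $r+1$.
\item Under minimum and addition of constants, $L(p)$ is generated by those functions $p(\,\cdot\,,b_1,\dots,b_r)$ which are not identically infinite. In particular, no $w\in L(p)$ is infinite on a whole spanning set.
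\item Let $p$ be $0$ on the bases of a matroid $M$ and infinite elsewhere. We then write $L(M)$ for $L(p)$. For $w\in L(M)$, all the sets $\{w>t\}$ are flats of $M$.
\end{enumerate}

\subsection{A Construction of Rank-$r$ Maps}

\begin{proposition}\label{P:det}
Let $p$ be a valuated matroid of rank $r+1$ on $N$, and let $D$ be an effective divisor. For each closed edge $a$ of a loopless model of $\Gamma$, let $N_a\subseteq N$ be a spanning set. Let $c_{a,b}$, for $b\in N_a$, be affine functions on $a$ with pairwise distinct integer slopes. Suppose that for every $w\in L(p)$ the functions
\[ f_w|_a=\min_{b\in N_a}\big(w(b)+c_{a,b}\big) \]
agree at the vertices and define an element $f_w\in R(D)$. Then $T=\{D+\divf(f_w)\mid w\in L(p)\}$ is the image of a rank-$r$ map.
\end{proposition}

\begin{proof}
The map $w\mapsto f_w$ commutes with minimum and with addition of constants. Hence $T$ is tropically convex.

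For points $x_0,\dots,x_r$ on closed edges $a_0,\dots,a_r$, define the \emph{tropical determinant}
\[ \Omega(x_0,\dots,x_r)=\min_{b_i\in N_{a_i}}\Big(p(b_0,\dots,b_r)+\sum_{i=0}^r c_{a_i,b_i}(x_i)\Big). \]
It is finite, because the $b_i$ can be chosen successively to form a basis. Minimizing first over $b_1,\dots,b_r$ shows that $\Omega(\,\cdot\,,x_1,\dots,x_r)=f_w$ for some $w\in L(p)$. So $\Omega$ does not depend on the choice of the edge $a_0$ containing $x_0$. By symmetry, it is a well-defined function on $\Gamma^{r+1}$. It is continuous on each product of closed edges, and hence uniformly continuous. Therefore
\[ \pi\big((x_1)+\dots+(x_r)\big)=D+\divf\big(\Omega(\,\cdot\,,x_1,\dots,x_r)\big) \]
defines a continuous map $\pi:\Div_+^r(\Gamma)\to T$.

Suppose that $x_1$ is interior to an edge $a$, and let $(b_0,\dots,b_r)$ attain the minimum for $x_0=x_1$. Then $b_0\ne b_1$, and the tuple with $b_0$ and $b_1$ exchanged attains the minimum as well. Since $c_{a,b_0}$ and $c_{a,b_1}$ have different slopes, $\Omega(\,\cdot\,,x_1,\dots,x_r)$ has a concave corner at $x_1$. Thus $E\le\pi(E)$ whenever $E$ consists of distinct points interior to edges. Such divisors are dense and the condition is closed, so $E\le\pi(E)$ for all $E$.

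It remains to show that $\pi$ is onto. The idea is related to Dupraz's proof that tropical linear series are equidimensional \cite{CDI25}. The map $w\mapsto D+\divf(f_w)$ is piecewise affine and invariant under adding constants. So $T$ is a finite union of relatively open polyhedra of dimension at most $r$, each contained in an open cell. The divisors near which $T$ coincides with one such polyhedron are dense in $T$.

Let $D'$ be one of these divisors. Among the coordinates of its cell, choose at most $r$ which are affine coordinates on the polyhedron. Let $E_0\le D'$ be the sum of the corresponding support points. A divisor of $T$ which is close to $D'$ and contains $E_0$ has the same chosen coordinates as $D'$, so it equals $D'$. Thus $D'$ is isolated in the connected set $\{D''\in T\mid D''\ge E_0\}$, and is its only element. It follows that $\pi(E)=D'$ for any $E\ge E_0$ of degree $r$. The image of $\pi$ is compact and dense in $T$, so it is $T$.
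\end{proof}

\begin{remark}
Each $f_w$ is concave on the edges. So the condition $f_w\in R(D)$ needs to be checked only at the vertices. In doing so we may always assume $\min(w)=0$.
\end{remark}

\begin{theorem}\label{T:special}
The specialization of a linear series of rank $r$ is the image of a rank-$r$ map. In particular, $r_l(D)\le r_g(D)\le r_c(D)$.
\end{theorem}

\begin{proof}
We use the parametrization by a realizable valuated matroid from \cite{FJP20,CDI25}. Write the series as $\{\cD+\divf(s)\mid 0\ne s\in V\}$ with $\cD$ effective. By (S3) and compactness, there is a loopless model such that, for each edge $a$, the space $V$ has a basis whose tropicalizations are affine on $a$ with distinct slopes. Let $N_a\subset V^*$ be the dual basis, and let the $c_{a,b}$ be these tropicalizations. Let $N$ be the disjoint union of the $N_a$, and let $p=\val\circ\det$.

Then $L(p)$ consists of the functions $w:b\mapsto\val b(s)$ with $0\ne s\in V$ \cite[Chapter~4]{MS15}. For such $w$, the equality $\trop(s)=f_w$ holds wherever the minimum defining $f_w$ is attained only once. By continuity it holds on each closed edge. Now apply (S1) and Proposition~\ref{P:det} with $D=\tau_*\cD$.
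\end{proof}

\section{Minimizers and an Obstruction to Lifting}\label{S:obstruction}

\subsection{From Linear Series to Vector Configurations}
Let $D$ be effective, and let $(x_e)_{e\in P}$ be a finite family of points outside $\supp(D)$. For $f\in R(D)$, put
\[ F(f)=\{e\in P\mid x_e\notin\Gmin(f)\}. \]
The next lemma is a variant of the realizability of local matroids in \cite{CDI25}. It does not require $D$ to belong to the specialized series.

\begin{lemma}\label{L:reduce}
Let $T\subseteq|D|$, and suppose that $F(f)\ne P$ for all $f\in R_T$. If $r_l(T)\ge\rho\ge0$, then there are a field $k$ and vectors $(\eps_e)_{e\in P}$ spanning $k^{\rho+1}$ with the following property. For every linear hyperplane $H$, the set $\{e\mid\eps_e\in H\}$ equals $F(f)$ for some $f\in R_T$.
\end{lemma}

\begin{proof}
Let $\{\cD+\divf(s)\mid 0\ne s\in V\}$ specialize into $T$, with $\cD$ effective and $\dim V=\rho+1$. Write $\tau_*\cD=D+\divf(h)$, and put $f_s=h+\trop(s)\in R_T$. For each $e$, choose a $K$-point $z_e$ in a disc which is attached to $x_e$ and disjoint from $\cD$. Choose also $\lambda_e\in K$ with $\val\lambda_e=h(x_e)$. By (S2),
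\[ \val\big(\lambda_e s(z_e)\big)\ge f_s(x_e). \]
Suppose $e\notin F(f_s)$. By \eqref{E:min}, no point of the effective divisor $\cD+\divf(s)$ retracts to $x_e$. So $s$ has no zero in the disc, and equality holds.

Hence the least valuation of a coordinate of $y(s)=(\lambda_es(z_e))_e$ is $\min(f_s)$, and it is attained exactly outside $F(f_s)$. In particular, the linear map $y:V\to K^P$ is injective. Reduce the vectors of $y(V)$ with integral coordinates modulo the maximal ideal. This gives a subspace $W\subseteq k^P$ of dimension $\rho+1$ in which every nonzero vector has a zero set of the form $F(f_s)$. Take for $\eps_e\in W^*$ the coordinate functionals.
\end{proof}

\subsection{Dowling Geometries}
A \emph{point-line geometry} is a finite set $P$ of points with a nonempty family $\cL$ of lines, each a subset of $P$ with at least two points. A \emph{subspace} is a subset of $P$ containing every line that it meets in two or more points. A set \emph{generates} the smallest subspace containing it. We call a matroid on $P$, possibly with loops and parallel elements, \emph{compatible} if all its flats are subspaces.

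\begin{example}\label{E:Dowling}
Let $Q$ be a finite quasigroup with $|Q|\ge2$, and let $n\ge3$. The geometry $\mathcal Q_n(Q)$ has the points $b_1,\dots,b_n$, called \emph{joints}, and the points $x_{ij}$ for $x\in Q$ and $i<j$. Its lines are
\[ \ell_{ij}=\{b_i,b_j\}\cup\{x_{ij}\mid x\in Q\}\quad(i<j),\qquad \{x_{ij},\,y_{jl},\,(xy)_{il}\}\quad(i<j<l). \]
The joints generate the geometry. If $Q$ is a group, then Dowling's matroid \cite{Dowling73} is compatible and has the joints as a basis. For any set $I$ of indices, the points involving only indices from $I$ form a flat of this matroid.
\end{example}

From now on $Q_0=\Z/2\times\Z/2$. The following argument is Dowling's.

\begin{lemma}\label{L:Dowling}
Assign a vector $\eps_e$ in a finite-dimensional $k$-vector space to each point $e$ of $\mathcal Q_3(Q_0)$. Suppose that $\{e\mid\eps_e\in H\}$ is a subspace for every linear hyperplane $H$. Then the vectors $v_1,v_2,v_3$ of the joints are linearly dependent.
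\end{lemma}

\begin{proof}
By hypothesis, the span of the vectors of two distinct points on a line contains the vectors of all points on that line. Suppose that $v_1,v_2,v_3$ are independent. Then the vectors on each $\ell_{ij}$ are pairwise independent. So the vector of $x_{ij}$ is a nonzero multiple of $v_i-\alpha_{ij}(x)v_j$, for an injective map $\alpha_{ij}:Q_0\to k^*$. The three-point lines give $\alpha_{13}(xy)=\alpha_{12}(x)\alpha_{23}(y)$. After division by their values at the identity, the three maps coincide and give an injective homomorphism $Q_0\to k^*$. But finite subgroups of $k^*$ are cyclic.
\end{proof}

\begin{theorem}\label{T:every}
For every metric graph $\Gamma$ and every $r\ge2$, there is a rank-$r$ map on $\Gamma$ whose image $T$ has $r_l(T)\le1$.
\end{theorem}

\begin{proof}
We adapt the idea of \cite{CDI25} of spreading a matroid along an interval. Let $M$ be Dowling's matroid on the point set $P$ of $\mathcal Q_{r+1}(Q_0)$. Let $\phi:\Gamma\to\R$ be the distance from a fixed point. Choose affine functions $(c_e)_{e\in P}$ on $\R$ with distinct integer slopes, such that each $c_e$ is the unique smallest one on some open interval $J_e\subset\phi(\Gamma)$. Put $c=\min_ec_e$ and
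\[ f_w=\min_{e\in P}\big(w(e)+(c_e-c)\circ\phi\big),\qquad w\in L(M). \]
Take a loopless model on whose edges $\phi$ and $c\circ\phi$ are affine. Let $D$ be a large multiple of the sum of its vertices. The slopes of $\phi$ are $\pm1$ and the slopes of the $f_w$ are uniformly bounded, so Proposition~\ref{P:det} applies.

Choose points $x_e\in\phi^{-1}(J_e)$ which are not vertices. We have $f_w\ge\min(w)$, with equality at $x_e$ exactly when $w(e)=\min(w)$. Thus $F(f_w)=\{w>\min(w)\}$ is a proper flat, and so a proper subspace. If $r_l(T)\ge2$, then Lemma~\ref{L:reduce} gives vectors spanning $k^3$. The joints generate the geometry, so three of them have independent vectors. This contradicts Lemma~\ref{L:Dowling}.
\end{proof}

\section{The Main Theorem}\label{S:main}

The system $T$ in Theorem~\ref{T:every} is far from complete, and its degree is large compared with its rank. For the main theorem, the graph itself must impose the incidence conditions, and it must do so with only $O(r)$ edges. We therefore keep only a sparse family of Dowling planes, chosen by the following lemma.

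\begin{lemma}\label{L:triples}
There is a constant $\Delta$ such that, for all large $n$, there is a family $\mathcal T$ of $3$-subsets of $\{1,\dots,n\}$ with the following properties.
\begin{enumerate}
\item Each index lies in at most $3\Delta^2$ members of $\mathcal T$.
\item Let $k$ be any field, and let $v_1,\dots,v_n\in k^3$ be such that no linear plane contains more than $n/100$ of them. Then some member of $\mathcal T$ indexes a basis of $k^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a suitable even $\Delta$ and all large $m$, there is a simple $\Delta$-regular graph on $m$ vertices whose nontrivial eigenvalues have absolute value at most $\Delta/100$. By the expander mixing lemma, the subgraph induced on a nonempty set $S$ then has average degree within $\Delta/100$ of $\Delta|S|/m$. See \cite{HLW06} for both facts.

Let $G_1$ be such a graph on $\{1,\dots,n\}$. Let $G_2$ be such a graph whose vertices are the $m=\Delta n/2$ edges of $G_1$. Whenever two edges of $G_1$ are adjacent in $G_2$, put all $3$-subsets of their union into $\mathcal T$. Property (1) is clear.

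Call an edge $ij$ of $G_1$ \emph{good} if $v_i$ and $v_j$ are independent. At most $n/100$ of the vectors vanish, and their indices meet at most $m/50$ edges. Each class of proportional nonzero vectors has at most $n/100$ members, so at most $m/50$ edges lie within classes. Hence more than half of the edges are good. They induce a subgraph of $G_2$ of average degree at least $49\Delta/100$.

Partition the good edges according to the plane that they span. Each part has at most $m/100$ members, so it induces a subgraph of $G_2$ of average degree at most $\Delta/50$. Therefore two good edges spanning different planes are adjacent in $G_2$. Their union contains the indices of a basis.
\end{proof}

\begin{theorem}\label{T:main}
There is a constant $c>0$ such that, for infinitely many $g$, some metric graph of genus $g$ with integer edge lengths carries a divisor $D$, supported on the vertices, with $r_g(D)\ge cg$ and $r_l(D)\le1$.
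\end{theorem}

\begin{proof}
\emph{Step 1: the graph and the divisor.}
Let $n$ be large, and let $\mathcal T$ be as in Lemma~\ref{L:triples}. Let $(P,\cL)$ be the part of $\mathcal Q_n(Q_0)$ formed by all the joints, together with the points and lines whose indices are contained in a member of $\mathcal T$. There is an integer $A\ge1$, independent of $n$, such that each index is involved in at most $A$ points and each point lies on at most $A$ lines. Each line has at most six points. Put
\[ r=\Big\lfloor\frac{n}{18000A^2}\Big\rfloor,\qquad \Lambda=60A(r+1)+1. \]

The vertices of $\Gamma$ are the points, the lines and one further vertex $o$. Join $o$ to each point by an edge of length $1$. Join each line to each of its points by an edge of length $\Lambda$. Let
\[ D=180A^2r\,(o)+\sum_{\ell\in\cL}(\ell). \]
The genus is $g=\sum_\ell(|\ell|-1)\le A^2n$, and it tends to infinity with $n$. So it suffices to prove that $r_l(D)\le1$ and $r_g(D)\ge r$.

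\emph{Step 2: the lifting rank.}
Take $x_e=e$ for $e\in P$, and let $f\in R(D)$. Let $U_e$ be the open star of $e$. By \eqref{E:min}, the boundary of $\Gmin(f)$ lies in $\supp(D)$. So $U_e$ is contained in $\Gmin(f)$ if $e\notin F(f)$, and is disjoint from it otherwise.

If a line $\ell$ has two points in $F(f)$, then $\ell\notin\Gmin(f)$ by \eqref{E:min}. Since $\Gmin(f)$ is closed, all points of $\ell$ then lie in $F(f)$. Thus $F(f)$ is a subspace. If $o\notin\Gmin(f)$, then likewise $F(f)=P$, so no line lies in $\Gmin(f)$, and $\Gmin(f)$ is empty. Hence $o\in\Gmin(f)$, and \eqref{E:min} gives
\[ |F(f)|\le D(o)\le n/100. \]

Suppose that $r_l(D)\ge2$. Lemma~\ref{L:reduce} gives vectors $\eps_e\in k^3$ such that the points mapped into any linear plane form a subspace with at most $n/100$ elements. By Lemma~\ref{L:triples}, the three joints of some member of $\mathcal T$ have independent vectors. This contradicts Lemma~\ref{L:Dowling}.

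\emph{Step 3: a family of functions.}
Let $N=P\times\{0,\dots,r+1\}$, and identify $(e,0)$ with $e$. Restrict Dowling's matroid to $P$, truncate it to rank $r+1$, and add the elements $(e,i)$ with $i\ge1$ freely. Call the resulting matroid $M$. Its flats meet $P$ in subspaces.

A proper flat of $M$ contains at most $r$ of the added elements. Its part in $P$ is spanned by at most $r$ points, and so involves at most $2r$ indices. Therefore
\begin{equation}\label{E:small}
\text{every proper flat of $M$ has at most $3Ar$ elements.}
\end{equation}

For each line $\ell$, fix an injection $\iota_\ell:\ell\to\{1,\dots,6\}$. For each $e\in\ell$, fix a point $e'\in\ell\setminus\{e\}$. Put $h_i=60i(A+\Lambda)$, and let $w\in L(M)$. On the edge from $o$ to $e$, at distance $t$ from $o$, define
\[ f_w=\min_{0\le i\le r+1}\big(w(e,i)+60Ait\big). \]
On the edge from $\ell$ to $e$, at distance $u$ from $\ell$, let $f_w$ be the minimum of the following terms:
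\begin{align*}
\text{(a)}\quad& w(e,i)+h_i-60iu && (0\le i\le r+1),\\
\text{(b)}\quad& w(e',0)+u,\\
\text{(c)}\quad& w(e'',i)+h_i+(6i+\iota_\ell(e''))u && (e''\in\ell\setminus\{e\},\ 1\le i\le r+1).
\end{align*}
On each edge the slopes are distinct, and the elements used include the basis $(e,1),\dots,(e,r+1)$.

\emph{Step 4: the conditions at the vertices.}
We check the remaining hypotheses of Proposition~\ref{P:det}, assuming $\min(w)=0$. The set $Z=\{w>0\}$ is a proper flat, so $w$ vanishes somewhere on every basis.

At $o$, every edge gives the value $0$. The outgoing slope towards $e$ is $60A$ times the least $i$ with $(e,i)\notin Z$. By \eqref{E:small}, the sum of these slopes is at most $60A|Z|\le D(o)$.

At a point $e$, the edge from $o$ and the terms (a) give the same value
\[ \min_i\big(w(e,i)+60Ai\big)<\Lambda. \]
The terms (b) and (c) are at least $\Lambda$ there, so all edges at $e$ agree. Let $i$ attain the minimum. The outgoing slope is at most $-60Ai$ towards $o$, and at most $60i$ towards each line. Since $e$ lies on at most $A$ lines, the sum is at most $0$.

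At a line $\ell$, at most one point $e\in\ell$ has $w(e,0)$ larger than the minimum of $w$ on $\ell$, because the sets $\{w>t\}\cap P$ are subspaces. So $\min(w(e,0),w(e',0))$ is this minimum for every $e\in\ell$. Consequently every edge at $\ell$ gives the value
\[ \min_{e''\in\ell,\ 0\le i\le r+1}\big(w(e'',i)+h_i\big). \]
Suppose that a pair $(e'',i)$ with $i\ge1$ attains it. Then the outgoing slope is at most $-60i$ towards $e''$, and at most $6i+6$ along each of the at most five other edges. The sum is at most $0$. Otherwise the value is the minimum of $w$ on $\ell$. Then at most one outgoing slope is positive, and that slope is at most $1=D(\ell)$.

Thus $f_w\in R(D)$, and Proposition~\ref{P:det} gives $r_g(D)\ge r$.
\end{proof}

\begin{remark}\label{R:optimal}
Every metric graph of genus $g$ is a skeleton of a curve of genus $g$. On that curve, every lift of $D$ has rank at least $\deg(D)-g$. So $r_l(D)\le1$ forces $r_g(D)\le\deg(D)\le g+1$. We have not tried to optimize the constant $c$.
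\end{remark}

\section{The Three Ranks of a Point-Line Geometry}\label{S:three}

Let $(P,\cL)$ be a point-line geometry such that
\begin{equation}\tag{$*$}
\text{for every point $e$, the union of the lines through $e$ generates $P$.}
\end{equation}
This holds for the points and lines of any simple matroid of rank at least two. It also holds for $\mathcal Q_n(Q)$, where the lines through any point generate all the joints.

Let $\Gamma$ be the incidence graph, with vertex set $P\sqcup\cL$ and edges of length $1$. It is connected by ($*$). Let $D=\sum_{\ell\in\cL}(\ell)$. For a simple matroid of rank $3$, this is the graph used by Cartwright \cite{Cartwright15}, who places the chips on the points instead of the lines.

The \emph{generating rank} $\gr$ is the least size of a set generating $P$ (see for instance \cite{Pasini19}). Let $\mr$ be the largest rank of a compatible matroid. Let $\er$ be the largest rank of a compatible matroid which is representable over some field.

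\begin{theorem}\label{T:three}
We have $r_c(D)=\gr-1$, \ $r_g(D)=\mr-1$ \ and \ $r_l(D)\le\er-1$.
\end{theorem}

\begin{proof}
Take $x_e=e$. As in Step 2 of the proof of Theorem~\ref{T:main}, $F(f)$ is a subspace for every $f\in R(D)$. It is proper, since $F(f)=P$ would leave $\Gmin(f)$ empty. Lemma~\ref{L:reduce} now gives $r_l(D)\le\er-1$.

By \eqref{E:min}, $F(f)$ contains every point of $P$ in the support of $D+\divf(f)$. So no divisor in $|D|$ contains a generating set, and $r_c(D)\le\gr-1$.

The vertices form a rank-determining set \cite{Luo11}. For the reverse inequality, it therefore suffices to consider an effective divisor $E$ of degree $\gr-1$ supported on the vertices. Put $t_\ell=\max(E(\ell)-1,0)$. Let $F$ be the smallest subspace which contains the points in $\supp(E)$, contains the lines with $E(\ell)\ge2$, and contains each line in $\supp(E)$ that it meets.

Let $e\in F$. Starting from $e$, we can generate $F$ by adding the other points in $\supp(E)$, at most $\min(E(\ell),1)$ points of each line $\ell$ through $e$, and at most $E(\ell)$ points of each other line $\ell$. This uses at most $\gr-E(e)-\sum_{\ell\ni e}t_\ell$ points in all. Let $\lambda(e)$ be the number of lines through $e$ not contained in $F$. By ($*$), one further point from each of these lines suffices to generate $P$. Hence
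\[ \lambda(e)\ge E(e)+\sum_{\ell\ni e}t_\ell. \]

Let $f$ be affine on the edges, equal to $1$ on $F$, to $1+t_\ell$ at each line $\ell\subseteq F$, and to $0$ at the other vertices. The value of $D+\divf(f)$ is $\lambda(e)-\sum_{\ell\ni e}t_\ell$ at a point $e\in F$, and $0$ at the other points. It is $1+|\ell|t_\ell$ at a line $\ell\subseteq F$, and $1-|\ell\cap F|$ at the other lines. In each case it is at least the value of $E$. So $r_c(D)=\gr-1$.

The formula for $r_g(D)$ follows from Propositions~\ref{P:upper} and~\ref{P:lower} below.
\end{proof}

\begin{corollary}
\begin{enumerate}
\item For every $r\ge2$, there is a divisor on a simple graph with $r_c=r_g=r$ and $r_l\le1$.
\item There are divisors on simple graphs with $r_g\le2$ and $r_c$ arbitrarily large.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) For $\mathcal Q_{r+1}(Q_0)$, the joints and Dowling's matroid show that $\gr=\mr=r+1$. Lemma~\ref{L:Dowling} shows that $\er\le2$.

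(2) Take $\mathcal Q_n(Q)$ with $Q$ nonassociative, for instance $\Z/3$ under subtraction. A generating set must involve every index, so $\gr\ge n/2$. A compatible matroid of rank at least $4$ would have four independent joints, say $b_1,\dots,b_4$. Choose $x,y,z\in Q$ with $(xy)z\ne x(yz)$. The flat spanned by $x_{12},y_{23},z_{34}$ contains two points of $\ell_{14}$. So it contains $b_1$ and $b_4$, and then also $b_2$ and $b_3$. But its rank is at most $3$. Hence $\mr\le3$.
\end{proof}

\subsection{From Rank-$r$ Maps to Matroids}
A rank-$r$ map is only assumed to be continuous, so we first have to bound the dimension of its image.

\begin{lemma}\label{L:dim}
Let $\pi$ be a rank-$r$ map on any metric graph. There is no continuous injection from a nonempty open subset of $\R^{r+1}$ into the image of $\pi$.
\end{lemma}

\begin{proof}
Let $\psi$ be such an injection. If an open ball is covered by finitely many locally closed sets, then one of them contains a smaller ball. So we may assume that $\psi$ takes its values in one open cell. Then $\psi(t)=\sum_{i=1}^d(x_i(t))$ with continuous maps $x_i$.

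For an $r$-set $I\subseteq\{1,\dots,d\}$, put $E_I(t)=\sum_{i\in I}(x_i(t))$. Since $E\le\pi(E)$ for all $E$, the closed sets $\{t\mid\pi(E_I(t))=\psi(t)\}$ cover the domain. On a smaller ball we therefore have $\psi=\pi\circ E_I$ for a single $I$, and $E_I$ is injective there. Shrinking the ball again, we may assume that $E_I$ maps it into one open cell of $\Div_+^r(\Gamma)$. This cell has dimension at most $r$, which contradicts invariance of domain.
\end{proof}

The next proposition is the counterpart for rank-$r$ maps of the local matroid construction in \cite{CDI25}.

\begin{proposition}\label{P:upper}
If $T\subseteq|D|$ is the image of a rank-$r$ map, then $\mathcal F=\{F(f)\mid f\in R_T\}\cup\{P\}$ is the set of flats of a compatible matroid of rank $r+1$.
\end{proposition}

\begin{proof}
Normalize all functions to have minimum $0$. Then $F(\min(f,f'))=F(f)\cap F(f')$. So $\mathcal F$ is closed under intersection and defines a closure operator $\cl$. Any set of at most $r$ points is contained in a divisor of $T$, so its closure is not $P$.

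Consider a chain $F_0\subsetneq\dots\subsetneq F_m\subsetneq F_{m+1}=P$ with $F_j=F(f_j)$ for $j\le m$, and choose $e_i\in F_{i+1}\setminus F_i$. Then $f_j(e_i)=0$ for $j\le i$, and there is $\delta>0$ with $f_j(e_i)\ge\delta$ for all $j>i$. For $\delta>t_0>\dots>t_m=0$, the function $\min_j(f_j+t_j)\in R_T$ takes the value $t_i$ at $e_i$. This gives a continuous injection of an open $m$-simplex into $T$, so $m\le r$ by Lemma~\ref{L:dim}. Thus chains in $\mathcal F$ have at most $r+2$ members.

Let $F\in\mathcal F$ and $e\notin F$. Choose points one at a time, each outside the closure of its predecessors. First choose points of $F$ until their closure is $F$, then choose $e$, and then continue until the closure is $P$. At least $r+1$ points are needed. So the successive closures, starting from $\cl(\emptyset)$, form a chain with at least $r+2$ members, and this chain cannot be refined. In particular, $\cl(F\cup\{e\})$ covers $F$. This is the remaining axiom for the flats of a matroid, and the rank is $r+1$. The flats are subspaces by the proof of Theorem~\ref{T:three}.
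\end{proof}

\subsection{From Matroids to Rank-$r$ Maps}

\begin{proposition}\label{P:lower}
If there is a compatible matroid $M$ of rank $r+1$, then there is a rank-$r$ map to $|D|$.
\end{proposition}

\begin{proof}
We may assume that $r\ge1$.

\emph{Step 1: a valuated matroid.}
Replace each point $e$ of $M$ by parallel \emph{copies} $(\ell,e)$, one for each line $\ell\ni e$. For each line $\ell$, add \emph{free} elements $q_{\ell,1},\dots,q_{\ell,r+1}$ without raising the rank. Call the resulting matroid $\widetilde M$, and let $\rk$ be its rank function.

On the same ground set, let $M'$ be the matroid in which a set is independent if it contains at most two elements $(\ell,\cdot)$ for each $\ell$. By compatibility, the flats of $\widetilde M$ are flats of $M'$. In particular, independent sets of $\widetilde M$ are independent in $M'$. For an $(r+1)$-set $B$, put
\[ p(B)=\begin{cases} r+1-\rk(B)&\text{if $B$ is independent in $M'$},\\ \infty&\text{otherwise.}\end{cases} \]
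This modifies Speyer's corank valuation \cite{Speyer05}. The sets where $p$ is finite are the bases of a truncation of $M'$.

We check \eqref{E:three}. All three sums are infinite if $S$ is dependent in $M'$, or if one of the four elements is a loop of $M'/S$. Suppose next that two of them, say $a$ and $b$, are parallel in $M'/S$. Then $Sa$ and $Sb$ have the same closure in both matroids, so the first sum is infinite and the other two agree. In the remaining case, each sum is a common constant plus the number of its two pairs which are parallel non-loops of $\widetilde M/S$. If no pair is parallel, the sums agree. If $a$ and $b$ are parallel, the last two sums agree and do not exceed the first. So $p$ is a valuated matroid.

\emph{Step 2: its linear space.}
Let $w\in L(p)$ with $\min(w)=0$. We claim the following.
\begin{enumerate}
\item[(i)] For each $\ell$, at most one of the values $w(\ell,e)$ exceeds their minimum.
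\item[(ii)] For $t<1$, the set $\{w>t\}$ is a flat of $\widetilde M$.
\end{enumerate}
For (i), apply \eqref{E:circuit} to three copies on $\ell$ together with $r-1$ free elements. Here $p$ is infinite if a free element is omitted, and it takes the same finite value whichever copy is omitted. For (ii), extend a circuit of $\widetilde M$ to a spanning $(r+2)$-set $C$. Then $p(C\setminus b)$ is $0$ for $b$ in the circuit and at least $1$ otherwise. So by \eqref{E:circuit}, the circuit cannot have exactly one element with $w\le t$.

Let $F$ be the proper flat of $M$ formed by the points whose copies have $w>0$. For $e\in F$, let $Y_e$ consist of the copies of $e$ with $w>1$ and the free elements with $w>0$. We claim further:
\begin{enumerate}
\item[(iii)] If $Y_e$ contains a copy of $e$, then $|Y_e|\le r+1-\rk(F)$.
\end{enumerate}
Suppose not. Let $I$ be a minimal set of copies which spans $F$ together with $e$, so that $|I|=\rk(F)-\rk(e)$. Complete $I$ to an $(r+1)$-set $B$ using elements of $Y_e$, among them $m\ge1$ copies of $e$. By compatibility and the minimality of $I$, no three elements of $B$ belong to one line. Hence $B$ is independent in $M'$, and $p(B)=m-\rk(e)$.

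Choose $b$ with $w(b)=0$, and apply \eqref{E:circuit} to $C=B\cup\{b\}$. Omitting $b$ gives the term $p(B)$. Omitting a copy of $e$ lowers $p$ by at most $1$, while that copy has $w>1$. Omitting another element of $B$ does not lower $p$, while that element has $w>0$. So the minimum is attained only once. This contradiction proves (iii).

\emph{Step 3: the functions.}
For each $e\in\ell$, fix $e'\in\ell\setminus\{e\}$. On the edge from $\ell$ to $e$, at distance $u$ from $\ell$, put
\[ f_w=\min\Big(w(\ell,e')+u,\ \ w(\ell,e),\ \ \min_{1\le i\le r+1}\big(w(q_{\ell,i})+1+i(1-u)\big)\Big). \]
The slopes are distinct and the $q_{\ell,i}$ form a basis. By (ii), $w$ vanishes at one of the $q_{\ell,i}$.

At a line $\ell$, statement (i) shows that all edges give the same value. It also shows that at most one outgoing slope is positive. That slope is at most $1=D(\ell)$.

At a point $e$, the edge from $\ell$ gives the value $\min(w(\ell,e),1)$, which is independent of $\ell$ by (ii). If this value is less than $1$, all outgoing slopes vanish. Otherwise $e\in F$, and there are three kinds of lines through $e$.
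\begin{enumerate}
\item If $\ell\not\subseteq F$, then $w(\ell,e')=0$ and the outgoing slope is $-1$.
\item If $\ell\subseteq F$ and $w(\ell,e)=1$, the outgoing slope is at most $0$.
\item If $\ell\subseteq F$ and $w(\ell,e)>1$, the outgoing slope is the least $i$ with $w(q_{\ell,i})=0$. This is at most the number of elements of $Y_e$ attached to $\ell$.
\end{enumerate}
By (iii), the lines of the third kind contribute at most $r+1-\rk(F)$ in total. By ($*$), the flat $F$ together with one further point from each line of the first kind spans $M$. So there are at least $r+1-\rk(F)$ lines of the first kind, and the sum of the outgoing slopes at $e$ is at most $0$.

Therefore $f_w\in R(D)$, and Proposition~\ref{P:det} applies.
\end{proof}

\begin{remark}
Two questions are left open. First, we do not know when $r_l(D)=\er-1$ holds in Theorem~\ref{T:three}. Second, Theorem~\ref{T:special} and the classical existence theorem give every metric graph a divisor of degree $d\ge r$ and geometric rank at least $r$ whenever $(r+1)(g-d+r)\le g$. This divisor need not be supported on vertices, so our results do not decide Baker's Brill--Noether conjecture for finite graphs \cite{Baker08}.
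\end{remark}

\end{document}
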